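\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
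\newcommand{\pa}{\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Borg's theorem in higher dimensions]
{Inverse spectral problems for Schr\"odinger operators with singular
potentials.\\ Borg's two-spectra theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Borg's two-spectra theorem to every smooth bounded domain
in~$\bR^d$, $d\ge2$. The Neumann boundary condition has a one-parameter
family of rank-one perturbations such that the spectra for any two values of
the parameter determine these values and an arbitrary real potential
in~$L_p$, $p>\max\{d/2,d-2\}$. Reconstruction formulas are given. For local
boundary conditions we show that a Robin coefficient can be fixed in advance
so that the spectrum determines every sufficiently smooth potential and, in
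the plane, every simple Riemannian metric.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\bR^d$, $d\ge2$, be a bounded domain with $C^\infty$
boundary~$\Ga$ and outer normal~$\nu$, and let $q$ be a real-valued function
of the class
\[
   \cQ:=\bigcup_{p>p_*}L_p(\Om),\qquad p_*:=\max\{d/2,\,d-2\}.
\]
We fix a real distribution $f\in W_2^{-1/2}(\Ga)$ and, for $h\in\bR$, denote
by $T(q,h)$ the operator in $L_2(\Om)$ generated by the quadratic form
\[
   \int_\Om\bigl(|\nabla u|^2+q|u|^2\bigr)\,dx+h\,|\pair fu|^2,
   \qquad u\in W_2^1(\Om).
\]
It is selfadjoint and semibounded and has compact resolvent. It acts as
$-\Delta+q$, with the boundary condition
\begin{equation}\label{eq:bc}
   \pa_\nu u+h\,\pair fu\,f=0\quad\text{on }\Ga .
\end{equation}
On an interval, with $f$ the unit mass at an endpoint, \eqref{eq:bc} is the
usual condition of the third type at that endpoint. As on an interval, a
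change of~$h$ is a perturbation of rank one, so the spectra for two values
of~$h$ interlace. The class~$\cQ$ contains the Coulomb potentials in every
dimension, and for $d\le4$ it contains all Lebesgue spaces with exponent
above the critical value~$d/2$.

The question addressed in this paper is the following. Let $(\la_n)$ and
$(\mu_n)$ be the eigenvalues of $T(q,h_1)$ and $T(q,h_2)$, $h_1\ne h_2$;
eigenvalues are always listed in increasing order and with multiplicities.
Do these two sequences determine $q$, $h_1$, and~$h_2$? More broadly, can one
prescribe finitely many boundary conditions so that the eigenvalues alone
determine an arbitrary potential?

In dimension one the affirmative answer is due to \textsc{Borg}~\cite{Bo}.
Reconstruction procedures were given by \textsc{Levitan and
Gasymov}~\cite{LG} and \textsc{Marchenko}~\cite{Ma}, and \textsc{Hryniv and
Mykytyuk}~\cite{HM}, whose paper is our starting point, carried the theory
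over to singular potentials. In higher dimensions the name of Borg is
attached to theorems that use far more data. \textsc{Nachman, Sylvester, and
Uhlmann}~\cite{NSU} and \textsc{Novikov}~\cite{No} recover the potential from
the eigenvalues together with boundary data of all eigenfunctions. Such data
are also needed in the results of \textsc{Belishev and Kurylev}~\cite{BK} on
metrics, of \textsc{Isozaki}~\cite{Is} on incomplete data, and of
\textsc{P\"aiv\"arinta and Serov}~\cite{PS} and \textsc{Pohjola}~\cite{Po} on
singular potentials, and in the recent papers~\cite{CMS,MM}. Closest to our
question is the work of \textsc{Kurylev, Lassas, and Weder}~\cite{KLW}. They
use eigenvalues only and treat general manifolds, but they need the spectra
for an infinite-dimensional family of Robin coefficients. Recovery from
finitely many spectra was discussed for a rectangle by
\textsc{Barcilon}~\cite{Ba}, and results for special classes of potentials
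are surveyed in~\cite{DH}. We know of no published theorem that recovers an
arbitrary potential in dimension $d\ge2$ from finitely many spectra.

Our main result, Theorem~\ref{thm:two}, states that \emph{for every $f$ in a
dense $G_\de$ subset of $W_2^{-1/2}(\Ga)$ the two spectra determine $h_1$,
$h_2$, and every $q\in\cQ$}. The distribution $f$ depends on the domain only.
The potential is not assumed to be smooth, small, symmetric, or generic, and
its Fourier transform is expressed through the eigenvalues by a limit
formula.

Condition~\eqref{eq:bc} retains the rank-one character of Borg's setting, but
it is not local. We therefore also consider the Robin condition
$\pa_\nu u+h(x)u=0$. We prove that for each~$r$ there is a residual set of
$h\in C^r(\Ga)$ for which \emph{the spectrum determines every potential of
class $C^m$}, where $m$ depends on $d$ and $r$ only
(Theorem~\ref{thm:robin}). For the same~$h$ the spectrum determines the
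boundary distance function of every simple metric, and for $d=2$ both the
metric and the potential (Theorem~\ref{thm:metric}).

Some restriction on the boundary conditions is unavoidable: in a ball with
constant $f$, or with a constant Robin coefficient, rotations of $q$ preserve
the spectra. Our $f$ and $h(x)$ come from Baire's theorem and involve the
whole boundary. Unlike~\cite{HM}, we do not characterize the sequences that
occur as spectra.

For~\eqref{eq:bc} we pass from the two spectra to a scalar Weyl function, as
in dimension one, and read off Fourier coefficients of~$q$ at widely
separated high energies. The use of the Born approximation goes back in this
context to~\cite{Is}, and a single rough source replaces many measurements in
the work of \textsc{Helin, Lassas, and Oksanen}~\cite{HLO} on the wave
equation. Here the response is also observed through a single functional,
which must coincide with the source. To reach singular potentials we use
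random waves, whose good $L_s$ bounds are well known (see, e.g.,~\cite{BL}).
The proof for Robin conditions is different and rests on counting. Metric
entropy enters it as it does in \textsc{Mandache}'s proof of
instability~\cite{Man}, but here it yields uniqueness.

The paper is arranged as follows. Section~\ref{sec:res} contains high-energy
estimates for the Neumann Laplacian and the choice of~$f$, and
Section~\ref{sec:two} the reconstruction by two spectra.
Section~\ref{sec:heat} provides the heat kernel estimates that are applied to
Robin conditions in Section~\ref{sec:robin} and to unknown metrics in
Section~\ref{sec:metric}. Known facts used in the proofs are collected in
Appendix~\ref{sec:app}. The letters $C$ and $c$ denote positive constants
that may change from line to line.

\section{Resolvent asymptotics}\label{sec:res}

Let $T_0$ be the Neumann Laplacian in~$\Om$, with eigenvalues $E_n$ and real
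orthonormal eigenfunctions~$\phi_n$. We write $\|\cdot\|_s$ for the norm of
$L_s(\Om)$ and $s'$ for the conjugate exponent. The pairing
$\pair\cdot\cdot$ is bilinear. By means of the trace map, the real space
$\cF:=W_2^{-1/2}(\Ga)$ is a closed subspace of the dual of $W_2^1(\Om)$, and
we give it the equivalent norm
\[
   \|f\|_\cF^2:=\sum_n\frac{\pair f{\phi_n}^2}{1+E_n}.
\]
The resolvent $R_q(z):=(T(q,0)-z)^{-1}$ extends to a bounded map from that
dual space to $W_2^1(\Om)$. The \emph{Weyl function} is
\[
   m_q(z):=\pair f{R_q(z)f}.
\]

Put $s_*:=2p_*/(p_*-1)$, so that $s_*=\infty$ for $d=2$. The condition
$p>p_*$ means that $s:=2p'<s_*$. For $2\le s<s_*$ we have the
Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
   \|v\|_s\le C\|v\|_2^{1-\si}\|v\|_{W_2^1}^{\si},
   \qquad \si:=d(1/2-1/s)<1 .
\end{equation}

In this section $N\ge3$ is a large integer and
\begin{equation}\label{eq:z}
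   z=\tau^2+i\eta,\qquad N\le\tau\le2N,\qquad \eta:=N/\log N .
\end{equation}
An index $n$ is called \emph{low} if $E_n<16N^2$ and \emph{high} otherwise.
For high $n$ we have $|E_n-z|\ge3E_n/4$. The distance $\ell_j$ from $z$ to
the interval $[(j-1)^2,j^2]$ is at least $\max\{\eta,N(|j-\tau|-1)\}$, whence
\begin{equation}\label{eq:ell}
   \sum_{j=1}^{4N}\frac1{\ell_j}\le\frac{C\log N}N,\qquad
   \sum_{j=1}^{4N}\frac{\eta^2}{\ell_j^2}\le C .
\end{equation}
Taking $\tau^2$ as the variable of integration, we also find for low $n$ that
\begin{equation}\label{eq:aver}
   \frac1N\int_N^{2N}\frac{d\tau}{|E_n-z|}\le\frac{C\log N}{N^2},\qquad
   \frac1N\int_N^{2N}\frac{\eta^2\,d\tau}{|E_n-z|^2}\le\frac{C\eta}{N^2}.
\end{equation}

\begin{lemma}\label{lem:res}
For $2\le s<s_*$ there is $\de>0$ such that, for $z$ as in~\eqref{eq:z},
\[
   \|R_0(z)\|_{L_{s'}\to L_s}\le
   \bigl\||T_0-z|^{-1/2}\bigr\|^2_{L_2\to L_s}\le CN^{-\de}.
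\]
\end{lemma}

\begin{proof}
The first inequality follows from the polar decomposition of $R_0(z)$ and
duality. For the second, let $\|v\|_2=1$ and split $|T_0-z|^{-1/2}v$ into its
low part $v_1$ and high part~$v_2$. With the spectral projections $\Pi_j$ and
the exponent $\theta<1$ of~\eqref{eq:theta}, the Cauchy--Schwarz inequality
and~\eqref{eq:ell} give
\[
   \|v_1\|_s^2\le CN^\theta
   \Bigl(\sum_{j=1}^{4N}\ell_j^{-1/2}\|\Pi_jv\|_2\Bigr)^2
   \le CN^{\theta-1}\log N .
\]
Further, $\|v_2\|_2\le C/N$ and $\|v_2\|_{W_2^1}\le C$, so that
$\|v_2\|_s\le CN^{\si-1}$ by~\eqref{eq:GN}.
\end{proof}

We now fix a sequence $s_k\in[2,s_*)$ increasing to~$s_*$, a sequence
$(\zeta_k,\vt_k)$ dense in $\bR^d\times\bR$, and a sequence $(\psi_k)$ dense
in the real space $C(\ov\Om)$. Let $\cO_k$ be the set of those $f\in\cF$ for
which there exist a nonreal number~$z$, a number $a>0$, and a real function
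$u\in C(\ov\Om)$ such that, with $s=s_k$,
\begin{itemize}
\item[(a)] $\|R_0(z)\|_{L_{s'}\to L_s}<1/k$;
\item[(b)] $\int_\Om e^{|u|}\,dx\le4e^2|\Om|$;
\item[(c)] $\bigl|\int_\Om\psi_j\,
   \bigl(u^2-2-2\cos(\zeta_k\cdot x+\vt_k)\bigr)\,dx\bigr|<1/k$
   for $j=1,\dots,k$;
\item[(d)] $\|a^{-1}R_0(z)f-u\|_s<1/k$.
\end{itemize}
In other words, at the energy $z$ the source $f$ produces a wave of
prescribed intensity. The next lemma is the main step of the construction.

\begin{lemma}\label{lem:dense}
The set $\cO_k$ is open and dense in~$\cF$.
\end{lemma}

\begin{proof}
It is open because $R_0(z)$ is bounded from $\cF$ to~$L_s$. To prove density
we fix a real $f_0\in L_2(\Ga)$ and find elements of $\cO_k$ arbitrarily
close to it. We omit the index $k$ in $s_k,\zeta_k,\vt_k$. The constants
below do not depend on $N$ or~$\tau$.

\emph{Step 1: a random wave.} Choose a unit vector $\omega_0$ orthogonal
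to~$\zeta$ and define a skew-symmetric matrix by
$Ax:=(\zeta\cdot x)\omega_0-(\omega_0\cdot x)\zeta$. For a smooth probability
density $\rho$ on the unit sphere~$\bS$ put
\[
   J(x):=\int_\bS\cos(\omega\cdot x)\,\rho(\omega)\,d\omega .
\]
Since $\omega_0\cdot(Ax+\vt\omega_0)=\zeta\cdot x+\vt$, we can fix $\rho$ so
concentrated near $\omega_0$ that (c) holds with $2+2J(Ax+\vt\omega_0)$ in
place of~$u^2$. As $d\ge2$, the function $J$ vanishes at infinity.

Let $W$ be the real centred Gaussian field on $\bR^d$ with covariance
$J(x-y)$. Almost surely $W$ is smooth and $-\Delta W=W$. Let $\tau$ be
uniformly distributed on $[N,2N]$ and independent of~$W$, define $z$
by~\eqref{eq:z}, and set
\begin{gather*}
   u(x):=W(\tau x)+W\bigl(\tau e^{A/\tau}x+\vt\omega_0\bigr),\\
   a:=N^{-1/2}/\log N,\qquad f:=f_0+a\,\pa_\nu u .
\end{gather*}
The matrix $e^{A/\tau}$ is orthogonal, so $-\Delta u=\tau^2u$. By Green's
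formula $(T_0-\tau^2)u=\pa_\nu u$ as functionals on $W_2^1(\Om)$, and
therefore
\begin{equation}\label{eq:split}
   a^{-1}R_0(z)f-u=i\eta R_0(z)u+a^{-1}R_0(z)f_0 .
\end{equation}
We write $\bE$ for the expectation and $\bE_\tau$ for the expectation with
$\tau$ fixed. Each of the two terms of $u$ is a stationary field whose
spectral measure has bounded density with respect to the normalized measure
on the sphere of radius~$\tau$. Hence
\begin{equation}\label{eq:var}
   \bE_\tau|\pair vu|^2\le C\int_\bS|\wh v(\tau\omega)|^2\,d\omega
\end{equation}
for every distribution $v$ of compact support in~$\bR^d$.

\emph{Step 2: conditions \textup{(a)--(c)}.} Condition~(a) holds for large
$N$ by Lemma~\ref{lem:res}. The variance of $u(x)$ is at most~$4$, so
$\bE e^{|u(x)|}\le2e^2$, and (b) holds with probability at least~$1/2$. Next,
\[
   \bE_\tau u(x)^2=2+2J\bigl(\tau(e^{A/\tau}-I)x+\vt\omega_0\bigr)
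   \to2+2J(Ax+\vt\omega_0)
\]
uniformly on $\ov\Om$ as $\tau\to\infty$. The covariance $\bE_\tau u(x)u(y)$
is a sum of four terms of the form $J(\tau(x-y)+O(1))$, so it is bounded and
tends to zero for $x\ne y$. For fixed $\tau$ the variance of $\int\psi_ju^2$
equals
\[
   2\iint\psi_j(x)\psi_j(y)\bigl(\bE_\tau u(x)u(y)\bigr)^2\,dx\,dy,
\]
which thus tends to zero. Hence the probability of~(c) tends to one as
$N\to\infty$.

\emph{Step 3: $f$ is close to~$f_0$.} We apply~\eqref{eq:var} to
$v=-\operatorname{div}(\phi_n\nu\,dS)$, average in~$\tau$, and
use~\eqref{eq:AH}:
\[
   \bE\pair{\pa_\nu u}{\phi_n}^2
   \le CN^{2-d}\int_{|\xi|\le2N}\bigl|\wh{\phi_n\nu\,dS}(\xi)\bigr|^2d\xi
   \le CN^{3-d}\|\phi_n\|^2_{L_2(\Ga)} .
\]
By~\eqref{eq:sup}, the sum of $\|\phi_n\|^2_{L_2(\Ga)}/(1+E_n)$ over low $n$
is at most $CN^{d-2}\log N$. By~\eqref{eq:trace}, the high indices contribute
at most $CN^{-1}\bE\|\pa_\nu u\|^2_{L_2(\Ga)}\le CN$ to
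$\bE\|\pa_\nu u\|_\cF^2$. Consequently
\[
   \bE\|f-f_0\|_\cF^2\le Ca^2N\log N=C/\log N .
\]

\emph{Step 4: the first term in~\eqref{eq:split}.} Split $\eta R_0(z)u$ into
its low part $w_1$ and high part~$w_2$. By~\eqref{eq:GN},
$\|w_2\|_s\le C\|w_2\|_{W_2^1}\le C\eta N^{-1}\|u\|_2$, which tends to zero
in probability. The value $w_1(x)$ is the integral over $\Om$ of $u$ against
the function $\sum_{\rm low}\eta(E_n-z)^{-1}\phi_n(x)\phi_n$. Hence
\eqref{eq:var} and~\eqref{eq:AH} give
\[
   V(x,\tau):=\bE_\tau|w_1(x)|^2\le CN^{1-d}
   \sum_{\rm low}\frac{\eta^2\phi_n(x)^2}{|E_n-z|^2}.
\]
It follows from \eqref{eq:sup} and~\eqref{eq:ell} that $V\le C$, and from
\eqref{eq:sup} and~\eqref{eq:aver} that $\bE V(x,\tau)\le C\eta/N$. For
fixed $\tau$ the variable $w_1(x)$ is Gaussian, so
$\bE_\tau|w_1(x)|^s\le CV^{s/2}\le CV$. Thus $\bE\|w_1\|_s^s\le C/\log N$.

\emph{Step 5: the second term in~\eqref{eq:split}.} By Lemma~\ref{lem:res},
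\[
   \|R_0(z)f_0\|_s^2\le CN^{-\de}\sum_n\frac{\pair{f_0}{\phi_n}^2}{|E_n-z|}.
\]
In view of \eqref{eq:trace} and~\eqref{eq:aver}, the expectation of the sum
is at most $CN^{-1}\log N$. Hence
$\bE\|a^{-1}R_0(z)f_0\|_s^2\le CN^{-\de}\log^3N\to0$.

For every $\eps>0$ and all large $N$, conditions (a)--(d) and the inequality
$\|f-f_0\|_\cF<\eps$ therefore hold simultaneously with positive probability.
\end{proof}

One more property of $f$ is needed to recover the numbers $h_1$ and~$h_2$.
Let $\cO_k'$ be the set of those $f\in\cF$ for which $m_0(-t)>t^{-1/k}$ for
some $t>k$.

\begin{lemma}\label{lem:dense'}
The set $\cO_k'$ is open and dense in~$\cF$.
\end{lemma}

\begin{proof}
Its complement is closed, convex, and symmetric. If the complement had an
interior point, we would have $m_0(-t)\le Ct^{-1/k}\|f\|_\cF^2$ for all
$f\in\cF$ and $t>k$. Since
$|\pair fv|^2\le m_0(-t)(\|\nabla v\|_2^2+t\|v\|_2^2)$, this would give
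\[
   \|v\|^2_{W_2^{1/2}(\Ga)}\le Ct^{-1/k}
   \bigl(\|\nabla v\|_2^2+t\|v\|_2^2\bigr),\qquad v\in W_2^1(\Om),\quad t>k .
\]
The trace map $W_2^1(\Om)\to W_2^{1/2}(\Ga)$ would then be compact. This is
impossible, as it is onto an infinite-dimensional space.
\end{proof}

\section{Reconstruction by two spectra}\label{sec:two}

We call $f\in\cF$ \emph{admissible} if it lies in all the sets $\cO_k$
and~$\cO_k'$. By Baire's theorem the admissible distributions form a dense
$G_\de$ subset of~$\cF$. For an admissible $f$ we denote by $z_k$, $a_k$,
$u_k$, and $t_k$ the objects in the definitions of $\cO_k$ and~$\cO_k'$.
These objects and the function~$m_0$ depend only on $\Om$ and~$f$.

\begin{theorem}\label{thm:two}
Let $f$ be admissible. Then for every $q\in\cQ$ and all real $h_1\ne h_2$ the
spectra $(\la_n)$ of $T(q,h_1)$ and $(\mu_n)$ of $T(q,h_2)$ determine $q$,
$h_1$, and $h_2$ uniquely. They are recovered by formulas
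\eqref{eq:Phi}--\eqref{eq:q} below.
\end{theorem}

The proof consists of three lemmata. The first is a standard fact on rank-one
perturbations (cf.~\cite[Ch.~11]{Si}).

\begin{lemma}\label{lem:Phi}
The product
\begin{equation}\label{eq:Phi}
   \Phi(z):=\prod_{n=1}^\infty\frac{\mu_n-z}{\la_n-z}
\end{equation}
converges off the spectra, and the following identity of meromorphic
functions holds:
\begin{equation}\label{eq:m}
   \frac1{m_q(z)}=\frac{h_2-h_1}{\Phi(z)-1}-h_1 .
\end{equation}
\end{lemma}

\begin{proof}
We have to show that the product equals $\Psi:=(1+h_2m_q)/(1+h_1m_q)$. By
symmetry we may assume that $h_2>h_1$; then $\la_n\le\mu_n\le\la_{n+1}$. The
resolvent identity gives
$M_j(z):=\pair f{(T(q,h_j)-z)^{-1}f}=m_q/(1+h_jm_q)$, so that
\[
   \Psi=1+(h_2-h_1)M_1,\qquad 1/\Psi=1-(h_2-h_1)M_2 .
\]
Thus $\Psi$ is a meromorphic Herglotz function tending to $1$ at~$-\infty$.
Its poles are the eigenvalues of $T(q,h_1)$ whose eigenspaces are not
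annihilated by~$f$, and its zeros are the analogous eigenvalues of
$T(q,h_2)$. The eigenfunctions annihilated by $f$ are common to both
operators. Hence the order of $\Psi$ at a real point equals the multiplicity
of this point in $(\mu_n)$ minus its multiplicity in~$(\la_n)$. It follows
that $\Psi$ is negative exactly on the intervals $(\la_n,\mu_n)$, up to a
discrete set. The exponential representation of Herglotz functions now gives
$\log\Psi(z)=\sum_n\int_{\la_n}^{\mu_n}(\la-z)^{-1}d\la$, as required.
\end{proof}

From now on $q\in L_p(\Om)$ with $p_*<p<\infty$, and $s:=2p'$. Multiplication
by $q$ is then bounded from $L_s$ to~$L_{s'}$.

\begin{lemma}\label{lem:h}
The numbers $h_1$ and $h_2$ satisfy
\begin{equation}\label{eq:h}
\begin{aligned}
   h_2-h_1&=\lim_{t\to+\infty}\frac{\Phi(-t)-1}{m_0(-t)},\\
   h_1&=\lim_{k\to\infty}
   \Bigl(\frac{h_2-h_1}{\Phi(-t_k)-1}-\frac1{m_0(-t_k)}\Bigr).
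\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality and~\eqref{eq:GN}, for $t\ge1$,
\[
   \int_\Om|q||v|^2\,dx\le Ct^{\si-1}\bigl(\|\nabla v\|_2^2+t\|v\|_2^2\bigr).
\]
Hence $m_q(-t)=m_0(-t)(1+O(t^{\si-1}))$. Since $m_0(-t)\to0$, the first
formula follows from~\eqref{eq:m}. So does the second, because
\[
   \Bigl|\frac1{m_q(-t_k)}-\frac1{m_0(-t_k)}\Bigr|\le Ct_k^{\si-1+1/k}\to0 .
   \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:q}
For all $\zeta\in\bR^d$ and $\vt\in\bR$,
\begin{equation}\label{eq:q}
   \int_\Om q(x)\bigl(1+\cos(\zeta\cdot x+\vt)\bigr)\,dx
   =\lim\frac{m_0(z_k)-m_q(z_k)}{2a_k^2},
\end{equation}
where the limit is taken along any subsequence on which
$(\zeta_k,\vt_k)\to(\zeta,\vt)$.
\end{lemma}

\begin{proof}
Put $v_k:=a_k^{-1}R_0(z_k)f$ and $w_k:=a_k^{-1}R_q(z_k)f$. Both functions
belong to $W_2^1(\Om)\subset L_s(\Om)$, and
\begin{equation}\label{eq:LS}
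   w_k=v_k-R_0(z_k)\,qw_k .
\end{equation}
For large $k$ we have $s\le s_k$. By (b) and~(d), the sequence $(u_k)$ is
bounded in $L_s$ and $\|v_k-u_k\|_s\to0$. By~(a), the norm of $R_0(z_k)q$ in
$L_s$ tends to zero, so \eqref{eq:LS} gives $\|w_k-u_k\|_s\to0$ as well. We
pair~\eqref{eq:LS} with $f/a_k$ and use the symmetry of $R_0(z_k)$ to obtain
\[
   \frac{m_0(z_k)-m_q(z_k)}{a_k^2}=\int_\Om qv_kw_k\,dx
   =\int_\Om qu_k^2\,dx+o(1).
\]
The functions $u_k^2-2-2\cos(\zeta_k\cdot x+\vt_k)$ are bounded in~$L_{p'}$.
By~(c) they tend to zero weakly in this space, since the $\psi_j$ are dense
in~$L_p$. This proves~\eqref{eq:q}.
\end{proof}

The reconstruction now proceeds as follows. From the two spectra we form
$\Phi$ by~\eqref{eq:Phi}, find $h_1$ and $h_2$ by~\eqref{eq:h}, and then find
$m_q$ by~\eqref{eq:m}. Subtracting~\eqref{eq:q} for $\vt+\pi$
from~\eqref{eq:q} for~$\vt$, we obtain $\int q\cos(\zeta\cdot x+\vt)\,dx$ for
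all $\zeta$ and~$\vt$. This gives the Fourier transform of $q$ extended by
zero, and Theorem~\ref{thm:two} is proved.

\section{Heat kernel asymptotics}\label{sec:heat}

We turn to local boundary conditions. From here on $h$ is a real continuous
function on~$\Ga$. For a smooth Riemannian metric $g$ on $\ov\Om$ and a real
$q\in C^1(\ov\Om)$, let $H(g,q,h)$ be the operator in $L_2(\Om,dV_g)$ with
the form
\[
   \int_\Om\bigl(|\nabla u|_g^2+q|u|^2\bigr)\,dV_g+\int_\Ga h|u|^2\,dS,
   \qquad u\in W_2^1(\Om).
\]
Here $dS$ is always the Euclidean surface measure. For the Euclidean metric
this is the operator $-\Delta+q$ with the condition $\pa_\nu u+hu=0$. For
smooth~$h$, we denote by $k_t(x,y)$ the heat kernel of $H(g,q,h)$ with
respect to~$dV_g$.

We treat two cases together.
\begin{itemize}
\item[(E)] The metric $g$ is Euclidean and $\Om$ is arbitrary. We put
$\vr(x,y):=|x-y|$.
\item[(S)] The metric $g$ is \emph{simple}, i.e., $\Ga$ is strictly convex
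for~$g$ and any two points of $\ov\Om$ are joined by a unique geodesic, which
depends smoothly on them. Then $\vr$ denotes the Riemannian distance, and
$\vr^2$ is smooth.
\end{itemize}
Let $\ga_{xy}(\theta)$, $0\le\theta\le1$, be the segment or the geodesic from
$x$ to~$y$, traversed with constant speed. A pair of distinct points
$x,y\in\Ga$ is a \emph{chord} if $\ga_{xy}$ lies in $\Om$ apart from its
endpoints and is transversal to $\Ga$ at both of them. A chord is
\emph{oblique} if it is normal to $\Ga$ at neither end. Chords form an open
subset of $\Ga\times\Ga$, and in case~(S) any two distinct boundary points
form a chord.

\begin{lemma}\label{lem:gauss}
Fix $g$ as in \textup{(E)} or~\textup{(S)} and $R>0$. The following estimates
hold uniformly in $q$ and smooth $h$ with $|q|,|h|\le R$.
\begin{itemize}
\item[(i)] $k_t(x,y)\le Ct^{-d}e^{Ct-\vr(x,y)^2/4t}$ for $x,y\in\ov\Om$ and
$t>0$.
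\item[(ii)] There is $a\in\bR$ such that every chord has a neighbourhood in
$\Ga\times\Ga$ on which $k_t(x,y)\ge ct^ae^{-\vr(x,y)^2/4t}$ for small~$t$.
In case \textup{(E)} one can take $a=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:heat} we may assume that $q=0$, and that $h=-R$ in~(i)
and $h=R$ in~(ii). We write $H$ for the corresponding operator.

(i) We use the method of \textsc{Davies}~\cite{Da}. By the semigroup property
it suffices to consider $t\le1$. Put $\al:=\vr(x,y)/2t$,
$\varphi:=\al\vr(x,\cdot)$, and $t_1:=t^2/4$. As $|\nabla\varphi|_g\le\al$,
the energy inequality gives $\|e^\varphi e^{-sH}e^{-\varphi}\|\le
e^{(\al^2+C)s}$ for $s>0$. As $\al\sqrt{t_1}\le C$,
estimate~\eqref{eq:aronson} gives
\[
   \|e^\varphi k_{t_1}(x,\cdot)\|_2\le Ct^{-d/2},\qquad
   \|e^{-\varphi}k_{t_1}(y,\cdot)\|_2\le Ct^{-d/2}e^{-\al\vr(x,y)} .
\]
Now $k_t(x,y)$ is the scalar product of $e^{-(t-2t_1)H}k_{t_1}(x,\cdot)$ and
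$k_{t_1}(y,\cdot)$. It is therefore at most
$Ct^{-d}e^{\al^2t-\al\vr(x,y)}$, which is the required bound.

(ii) \emph{Case} (E). By transversality there is $\de>0$ such that, for
$(x,y)$ near the given chord and $0<\theta\le1/2$, the closed balls of radius
$\de\theta$ centred at $\ga_{xy}(\theta)$ and $\ga_{xy}(1-\theta)$ lie
in~$\Om$. Let $\varphi$ be a positive Dirichlet eigenfunction of the unit
ball, with eigenvalue~$E$. A direct computation (the Appell transformation)
shows that
\[
   w(z,s):=s^{-d/2}\exp\Bigl(-\frac{|z-x|^2}{4s}+\frac{Et^2}{\de^2s}\Bigr)
   \,\varphi\Bigl(\frac{z-\ga_{xy}(s/t)}{\de s/t}\Bigr)
\]
solves the heat equation in the region $t^2\le s\le t/2$,
$|z-\ga_{xy}(s/t)|\le\de s/t$. It vanishes on the lateral boundary of this
region. For $s=t^2$ we have $|z-x|\le Ct$, so that $w\le Ct^{-d}\le
Ck_s(x,z)$ by~\eqref{eq:aronson}. The maximum principle gives
$k_s(x,z)\ge cw(z,s)$ in the whole region. In particular,
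\[
   k_{t/2}(x,z)\ge ct^{-d/2}e^{-|z-x|^2/2t}
   \quad\text{for }|z-z_0|\le\de/4,\quad z_0:=(x+y)/2,
\]
and the same holds with $y$ in place of~$x$. We multiply the two bounds and
integrate in~$z$. Since $|z-x|^2+|z-y|^2=2|z-z_0|^2+|x-y|^2/2$, the result is
$k_t(x,y)\ge ct^{-d/2}e^{-|x-y|^2/4t}$. It remains to note that
$t^{-d/2}\ge t^{-1}$.

\emph{Case} (S). The boundary condition reads $\pa_{\nu_g}u+\wt hu=0$ with a
smooth $\wt h>0$. Choose a smooth $\psi$ with $\pa_{\nu_g}\psi=-\wt h$ and
put
\[
   w(z,s):=s^{-b}\exp\bigl(\psi(z)-\vr(x,z)^2/4s\bigr).
\]
Since $|\nabla\vr|_g=1$, the terms of order $s^{-2}$ in
$(\pa_s-\Delta_g)w/w$ cancel. The remaining terms do not exceed $(C-b)/s$ for
$s\le1$, so $w$ is a subsolution for large~$b$. Geodesics from $x$ reach
$\Ga$ from inside, whence $\pa_{\nu_g}w+\wt hw\le0$. By~\eqref{eq:aronson}
there is $B>1$ such that $k_{Bt^2}(x,\cdot)\ge ct^{2b}w(\cdot,t^2)$ for
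small~$t$. The comparison principle yields
\[
   k_t(x,y)\ge ct^{2b}w\bigl(y,t-(B-1)t^2\bigr)
   \ge ct^{2b}e^{-\vr(x,y)^2/4t}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:xray}
Let $g$ be as in \textup{(E)} or~\textup{(S)}, and let $k^0$, $k^1$, $k^2$ be
the heat kernels for the potentials $0$, $q_1$, $q_2$ and the same~$h$. Then
\[
   \lim_{t\to0}\frac{k^1_t(x,y)-k^2_t(x,y)}{t\,k^0_t(x,y)}
   =\int_0^1(q_2-q_1)(\ga_{xy}(\theta))\,d\theta
\]
uniformly for $(x,y)$ near a given chord and smooth $h$ with $|h|\le R$.
\end{lemma}

\begin{proof}
We have $k^j_s=k^0_se^{O(s)}$ by Proposition~\ref{pr:heat}. By Duhamel's
formula the quotient therefore equals
\[
   \int_0^1\!\!\int_\Om(q_2-q_1)(z)\,
   \frac{k^0_{\theta t}(x,z)\,k^0_{(1-\theta)t}(z,y)}{k^0_t(x,y)}
   \,dV_g(z)\,d\theta+O(t).
\]
The fraction is a probability density in~$z$. For $\theta\in[\eps,1-\eps]$,
Lemma~\ref{lem:gauss} bounds it by
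\[
   C_\eps t^{-C}\exp\Bigl\{-\frac1{4t}\Bigl(\frac{\vr(x,z)^2}\theta
   +\frac{\vr(z,y)^2}{1-\theta}-\vr(x,y)^2\Bigr)\Bigr\}.
\]
The expression in parentheses is continuous and nonnegative, and it vanishes
only at $z=\ga_{xy}(\theta)$. Hence the densities concentrate at this point,
uniformly in all parameters. The remaining values of $\theta$ contribute
$O(\eps)$.
\end{proof}

\section{The case of local boundary conditions}\label{sec:robin}

\begin{theorem}\label{thm:robin}
Let $r\ge0$ and $m>2d(5d+2r+6)$ be integers. For every $h$ in a residual
subset of $C^r(\Ga)$, distinct real potentials $q\in C^m(\ov\Om)$ give
distinct spectra of the problem
\[
   -\Delta u+qu=\la u\quad\text{in }\Om,\qquad
   \pa_\nu u+hu=0\quad\text{on }\Ga .
\]
For every $h$ in a residual subset of $C^\infty(\Ga)$, the same holds for
potentials in the union of all Gevrey classes on~$\ov\Om$.
\end{theorem}

The proof has two parts. We first distribute the pairs of distinct potentials
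among countably many classes with uniform heat kernel bounds. We then show
that each class rules out only a nowhere dense set of~$h$. Metrics are
included in the definition for later use.

Fix a finite atlas of~$\Ga$. By an \emph{arc} we mean a map $[0,1]\to\Ga$
that is affine and has rational endpoints in one of the charts. Let
$\al,\al'$ be arcs and let $a\ge0$ and $R,L\ge1$ be integers such that the
open $1/L$-neighbourhoods $U,U'\subset\Ga$ of the two arcs are disjoint. The
class $\cP=\cP(\al,\al',a,R,L)$ consists of the pairs
$P=((g_1,q_1),(g_2,q_2))$ with $L^{-1}I\le g_j\le LI$ and $|q_j|\le L$ for
which there is a function $\vr:U\times U'\to[1/L,L]$ with the following
properties.
\begin{itemize}
\item[(1)] The function $\vr$ is $L$-Lipschitz in each variable, and
$\vr(\al(s),\al'(s'))-(s+s')/L$ is nondecreasing in $s$ and in~$s'$.
\item[(2)] For every smooth $h$ with $|h|\le R$, the heat kernels $k^j$ of
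$H(g_j,q_j,h)$ satisfy on $U\times U'$ the inequalities
\begin{align*}
   k^j_t&\le Lt^{-d}e^{Lt-\vr^2/4t},&& t>0,\quad j=1,2,\\
   k^1_t-k^2_t&\ge L^{-1}t^ae^{-\vr^2/4t},&& 0<t\le1/L .
\end{align*}
\end{itemize}

\begin{lemma}\label{lem:class}
Let $g$ be Euclidean and $q_1\ne q_2$. For every $R$, the pair
$((g,q_1),(g,q_2))$, taken in one of the two orders, belongs to some class
$\cP(\al,\al',0,R,L)$.
\end{lemma}

\begin{proof}
Extend $q_2-q_1$ by zero to~$\bR^d$. By the Fourier slice theorem its
integral is nonzero over a set of lines of positive measure. By Sard's
theorem almost every line is nowhere tangent to~$\Ga$. The lines normal to
$\Ga$ also form a null set, since they depend on $d-1<2d-2$ parameters. Hence
$q_2-q_1$ has nonzero integral over some oblique chord, and we may assume
that this integral is positive. Lemmata~\ref{lem:gauss} and~\ref{lem:xray}
give~(2) near this chord, with $\vr(x,y)=|x-y|$, $a=0$, and large~$L$. As the
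chord is oblique, the tangential gradients of $\vr$ in $x$ and in $y$ do not
vanish there. Thus (1) holds for suitable short arcs near its ends and
large~$L$.
\end{proof}

We now fix a class~$\cP$. All constants below are uniform over $P\in\cP$ and
$|h|\le R$. There is $b\ge1$ such that the forms of $H(g_j,q_j,h)+b^2$ are
uniformly equivalent to the squared norm of $W_2^1(\Om)$. In particular, the
eigenvalues $\la_n$ of these operators $H$ satisfy $\la_n+b^2\ge cn^{2/d}$.
In the half-plane $\re\ka\ge2b$ we consider the functions
\begin{gather*}
   F(\ka;g,q,h):=\ka^{-2d-2}\sum_n(\la_n+\ka^2)^{-d},\\
   D_P(h):=F(\,\cdot\,;g_1,q_1,h)-F(\,\cdot\,;g_2,q_2,h).
\end{gather*}
If the two operators are isospectral, then $D_P(h)=0$. We write $\|\cdot\|$
for the supremum norm over the half-plane.

\begin{lemma}\label{lem:lip}
The function $D_P(h)$ is bounded and analytic. In the norm $\|\cdot\|$ it is
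Lipschitz continuous with respect to the uniform norms of $g_j$, $q_j$,
and~$h$.
\end{lemma}

\begin{proof}
For $\la\ge-b^2$ both factors $\ka\pm i\sqrt\la$ of $\la+\ka^2$ have real
part at least~$1$. Hence $|\la+\ka^2|\ge1$ and
\[
   \la+b^2\le|\la+\ka^2|+2|\ka|^2\le3|\ka|^2|\la+\ka^2| .
\]
Thus $\ka^{-2d-2}(\la+\ka^2)^{-d}$ and its derivative with respect to
$\log(\la+b^2)$ are bounded by $C(\la+b^2)^{-d}$. By the minimax principle, a
uniform change of size $\eps$ in the coefficients changes each
$\log(\la_n+b^2)$ by at most~$C\eps$. It remains to sum over~$n$, using
$(\la_n+b^2)^{-d}\le Cn^{-2}$.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $h$ be smooth with $\max|h|<R$, and let $\be,\be'$ be smooth functions
supported in $U$ and $U'$ respectively. For large real~$\ka$, the mixed
derivative of $D_P(h)(\ka)$ in the directions $\be$ and $\be'$ equals
\[
   \iint\be(x)\be'(y)\,Q(x,y)\,dS(x)\,dS(y),
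\]
where $Q$ does not depend on $\be,\be'$ and
\begin{equation}\label{eq:Q}
   c\,\ka^{-3d-2a-5}\le e^{2\ka\vr}Q\le C\quad\text{on }U\times U' .
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be one of the two operators, put $S:=(H+\ka^2)^{-1/2}$, and let $B$
be the operator $S$ followed by the trace map into $L_2(\Ga)$. Adding $\be$
to $h$ replaces $S^2$ by $S(I+B^*\be B)^{-1}S$. Since $S^{2d}$ is of trace
class, the Neumann series shows that the mixed derivative of
$\tr(H+\ka^2)^{-d}$ is
\[
   d\sum_{l=0}^d\tr\bigl(BS^{2l}B^*\be'\,BS^{2(d-l)}B^*\be\bigr).
\]
On $U\times U'$ the operator $BS^{2l}B^*$ has the bounded kernel
\[
   G_l(x,y):=\frac1{l!}\int_0^\infty t^le^{-\ka^2t}k_t(x,y)\,dt .
\]
The formula of the lemma therefore holds with
\[
   Q:=d\,\ka^{-2d-2}\sum_{l=0}^d
   \bigl(G^1_lG^1_{d-l}-G^2_lG^2_{d-l}\bigr).
\]

By~(2), the range $t>1/L$ contributes $O(e^{-\ka^2/2L})$ to~$G_l^j$. In the
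remaining range we use the inequalities
\[
   t^{-d}e^{-\vr^2/4\ka t}\le C\ka^d,\qquad
   \ka^2t+(1-1/\ka)\vr^2/4t\ge(\ka-1)\vr,
\]
and obtain $0\le G^j_l\le C\ka^de^{-\ka\vr}$. This gives the upper bound
in~\eqref{eq:Q}. Next,
$\ka^2t+\vr^2/4t=\ka\vr+(\ka t-\vr/2)^2/t\le\ka\vr+C$ on the interval
$|t-\vr/2\ka|\le\ka^{-3/2}$. Hence (2) implies
\[
   G^1_l-G^2_l\ge c\,\ka^{-l-a-3/2}e^{-\ka\vr}.
\]
The lower bound follows, because each summand in $Q$ is at least
$(G^1_l-G^2_l)(G^1_{d-l}-G^2_{d-l})$.
\end{proof}

The next lemma is the counting argument. It compares the number of available
perturbations of $h$ with the number of pairs $P$ that can be told apart at
a given precision.

\begin{lemma}\label{lem:count}
Let $r\ge0$ and $m>2d(5d+2a+2r+6)$ be integers and let $M>0$. Denote by $\cN$
the set of those $h\in C(\Ga)$ with $\max|h|<R$ for which $H(g_1,q_1,h)$ and
$H(g_2,q_2,h)$ are isospectral for some $P\in\cP$ whose coefficients have
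$C^m$-norms at most~$M$. Then every smooth $h_0$ with $\max|h_0|<R$ is a
$C^r$-limit of smooth functions lying outside the uniform closure of~$\cN$.
\end{lemma}

\begin{proof}
We may assume that $\cP$ is not empty. For a large integer $N$ put
\[
   K:=N^2,\qquad \eps:=K^{-(5d+2a+2r+6)},\qquad
   x_i:=\al(i/N),\qquad y_i:=\al'(i/N),
\]
where $i=1,\dots,N$. By~(1), the points $x_i$ are at least $1/(L^2N)$ apart,
and so are the points~$y_i$. Fix a smooth function $\chi:\bR^d\to[0,1]$
supported in the unit ball with $\chi(0)=1$. The functions
$\be_i(x):=\chi(K(x-x_i))$ and $\be'_i(y):=\chi(K(y-y_i))$ on $\Ga$ have
disjoint supports, and their integrals are at least $cK^{1-d}$. For
$\xi,\zeta\in\{0,1\}^N$ set
\[
   h_{\xi,\zeta}:=h_0+K^{-r-1}\sum_{i=1}^N(\xi_i\be_i+\zeta_i\be_i').
\]
These functions lie within $C/K$ of $h_0$ in $C^r(\Ga)$. We assume that all
of them belong to the closure of $\cN$ and derive a contradiction for
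large~$N$.

By Lemma~\ref{lem:lip}, for each $(\xi,\zeta)$ there is $P\in\cP$ with
$C^m$-norms at most $M$ such that $\|D_P(h_{\xi,\zeta})\|\le\eps$. By
Proposition~\ref{pr:entropy}, all such pairs can be divided into at most
$\exp(C\eps^{-d/m})$ cells of uniform diameter at most~$\eps$. By the choice
of~$m$ this number is $e^{o(N)}$. We colour $(\xi,\zeta)$ by the cell
containing its pair. Lemma~\ref{lem:rect} provides $\xi\ne\xi'$ and
$\zeta\ne\zeta'$ such that the four points of
$\{\xi,\xi'\}\times\{\zeta,\zeta'\}$ have the same colour. Let $P$ be the
pair of one of these points and put
\[
   Z:=D_P(h_{\xi,\zeta})-D_P(h_{\xi',\zeta})
      -D_P(h_{\xi,\zeta'})+D_P(h_{\xi',\zeta'}).
\]
By Lemma~\ref{lem:lip} each of the four terms has norm at most $C\eps$, so
\begin{equation}\label{eq:small}
   \|Z\|\le C\eps .
\end{equation}

On the other hand, we can integrate the mixed derivative over the
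parallelogram with these four vertices. By Lemma~\ref{lem:mixed}, for large
real~$\ka$,
\[
   Z(\ka)=K^{-2r-2}\sum_{i,j}(\xi_i-\xi_i')(\zeta_j-\zeta_j')
   \iint\be_i(x)\be_j'(y)\,\ov Q(x,y)\,dS\,dS,
\]
where the average $\ov Q$ again satisfies~\eqref{eq:Q}. Let $i_0$ and $j_0$
be the least indices with $\xi_{i_0}\ne\xi'_{i_0}$ and
$\zeta_{j_0}\ne\zeta'_{j_0}$, and put $\vr_0:=\vr(x_{i_0},y_{j_0})-2L/K$.
By~(1), we have $\vr_0\le\vr\le\vr_0+4L/K$ on
$\supp\be_{i_0}\times\supp\be'_{j_0}$, and $\vr\ge\vr_0+1/(LN)$ on the
supports of all other nonzero terms. It follows that
$Z(\ka)=O(e^{-2\vr_0\ka})$ as $\ka\to+\infty$, and that
\[
   e^{2\vr_0K}|Z(K)|\ge K^{-2r-2}
   \bigl(cK^{2-2d}K^{-3d-2a-5}-Ce^{-2N/L}\bigr)\ge cK\eps .
\]
The function $e^{2\vr_0\ka}Z(\ka)$ is of exponential type in the half-plane
and is bounded on its boundary and on the real half-axis. By the
Phragm\'en--Lindel\"of theorem it is bounded in both quadrants. Its modulus
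therefore does not exceed its supremum on the line $\re\ka=2b$, which is at
most $e^{4bL}\|Z\|$. Hence $\|Z\|\ge cK\eps$, and this
contradicts~\eqref{eq:small} for large~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robin}]
Smooth functions are dense in $C^r(\Ga)$, so each set $\cN$ of
Lemma~\ref{lem:count} meets $C^r(\Ga)$ in a nowhere dense set. Let $\cR_r$ be
the complement in $C^r(\Ga)$ of the union of these sets over all
classes~$\cP$, all integers $M\ge1$, and all $m>2d(5d+2a+2r+6)$. The union is
countable, so $\cR_r$ is residual. For $h\in\cR_r$ the first assertion
follows from Lemma~\ref{lem:class}, applied with $R>\max|h|$.

Any two Gevrey potentials satisfy, for some integer $M$ and all~$l$, the
bounds $\|q_j\|_{C^l}\le M^{l+1}(l!)^M$. Fix $M$ and $\cP$, and consider
those $h$ with $\max|h|<R$ for which some such pair in $\cP$ is isospectral.
Lemma~\ref{lem:count} applies to this set for every~$r$, so the set is
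nowhere dense in $C^\infty(\Ga)$. Taking the union over $M$ and $\cP$, we
obtain the second assertion.
\end{proof}

\section{The case of an unknown metric}\label{sec:metric}

The residual set $\cR_r$ just constructed also serves for metrics. We use
three known results on simple metrics. First, a smooth function whose
integrals over all geodesics joining boundary points vanish is
zero~\cite{Mu,Sh}. Second, conformal simple metrics with the same distances
between boundary points coincide~\cite{Mu,Cr}. Third, by the theorem of
\textsc{Pestov and Uhlmann}~\cite{PU}, in dimension two any simple metrics
$g_1,g_2$ with the same boundary distances satisfy $g_1=\Psi^*g_2$ for a
diffeomorphism $\Psi$ of $\ov\Om$ that is the identity on~$\Ga$.

\begin{theorem}\label{thm:metric}
Let $h\in\cR_r$, let $g_1,g_2$ be simple metrics on~$\ov\Om$, and let
$q_1,q_2\in C^\infty(\ov\Om)$ be real. If $H(g_1,q_1,h)$ and $H(g_2,q_2,h)$
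have the same spectrum, then the distance functions of $g_1$ and $g_2$ agree
on $\Ga\times\Ga$. Moreover,
\begin{itemize}
\item[(i)] if $g_1$ and $g_2$ are conformal, then $g_1=g_2$ and $q_1=q_2$;
\item[(ii)] if $d=2$, then $g_1=\Psi^*g_2$ and $q_1=q_2\circ\Psi$ for a
diffeomorphism $\Psi$ of $\ov\Om$ that is the identity on~$\Ga$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix an integer $R>\max|h|$. By the definition of~$\cR_r$, an isospectral pair
with smooth coefficients belongs to no class $\cP(\al,\al',a,R,L)$.

Suppose that the distance functions differ, say $\vr_1<\vr_2$ on a nonempty
open subset of $\Ga\times\Ga$. Exactly one $g_1$-geodesic leaves each
boundary point normally, so this set contains an oblique chord for~$g_1$.
Near this chord Lemma~\ref{lem:gauss} gives $k^2_t\le k^1_t/2$ for small~$t$,
and hence gives~(2) with $\vr=\vr_1$. Property~(1) is obtained as in
Lemma~\ref{lem:class}. Thus the pair belongs to one of the classes, which is
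a contradiction.

In case~(i) it follows that $g_1=g_2$. In case~(ii) it follows that
$g_1=\Psi^*g_2$. Since $\Psi$ fixes $\Ga$ pointwise, $H(g_2,q_2,h)$ is then
unitarily equivalent to $H(g_1,q_2\circ\Psi,h)$. In both cases we are left
with two isospectral potentials for one simple metric. If they were
different, their difference would have nonzero integral over some chord, and
by continuity over an oblique one. Lemmata~\ref{lem:gauss}
and~\ref{lem:xray} would again place the pair in one of the classes.
\end{proof}

For $d=2$, $q=0$, and $g=\rho\,dx^2$, part~(i) recovers the density $\rho$ of
an elastically supported membrane from its frequencies, provided that the
metric is simple. Part~(ii) also recovers the shape of a convex membrane.

\begin{corollary}
For every $r$ there is a $2\pi$-periodic function $h\in C^r$ with the
following property. A smooth bounded convex plane domain with positive
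boundary curvature is determined among all such domains, up to congruence,
by the spectrum of its Laplacian with the boundary condition
\[
   \pa_\nu u+\frac{2\pi}\ell\,h\Bigl(\frac{2\pi s}\ell\Bigr)u=0,
\]
where $\ell$ is the perimeter and $s$ is arc length measured from any point.
\end{corollary}

\begin{proof}
Let $\Om$ be the unit disc and $h\in\cR_r$. Map $\ov\Om$ onto the closure of
the given domain by a diffeomorphism with constant speed on~$\Ga$. The
pullback $g$ of the Euclidean metric is simple, and the operator becomes
$H(g,0,h)$. By Theorem~\ref{thm:metric}, isospectral domains are isometric
and hence congruent.
\end{proof}

\appendix
\section{Auxiliary facts}\label{sec:app}

For $j=1,2,\dots$ let $\Pi_j$ be the spectral projection of the Neumann
Laplacian $T_0$ for the interval $[(j-1)^2,j^2)$.

\begin{proposition}[Smith and Sogge \cite{SS}]\label{pr:SS}
The estimate
\[
   \|\Pi_j\|^2_{L_2\to L_s}\le Cj^{\,d(1-2/s)-1}
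\]
holds for $8\le s\le\infty$ if $d=2$, for $5\le s\le\infty$ if $d=3$, and for
$4\le s\le\infty$ if $d\ge4$.
\end{proposition}

For $s=\infty$ this means that
\begin{equation}\label{eq:sup}
   \sum_{(j-1)^2\le E_n<j^2}\phi_n(x)^2\le Cj^{\,d-1},\qquad x\in\ov\Om .
\end{equation}
The proposition also implies that for each $s\in[2,s_*)$ there is
$\theta\in[0,1)$ with
\begin{equation}\label{eq:theta}
   \|\Pi_j\|^2_{L_2\to L_s}\le Cj^{\,\theta}.
\end{equation}
Indeed, for $d=2,3$ and $s$ close to $s_*$ the exponent $d(1-2/s)-1$ is less
than~$1$, and smaller $s$ are covered by H\"older's inequality. For $d\ge4$
we have $s_*=2(d-2)/(d-3)\le4$, and interpolation between $s=2$ and $s=4$
gives $\theta=(d-2)(1-2/s)<1$.

Let $\varphi\in L_2(\Ga)$ be real and $\tau\ge1$. Then
\begin{equation}\label{eq:trace}
\begin{aligned}
   \sum_{E_n<\tau^2}\pair\varphi{\phi_n}^2
       &\le C\tau\|\varphi\|^2_{L_2(\Ga)},\\
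   \sum_{E_n\ge\tau^2}E_n^{-1}\pair\varphi{\phi_n}^2
       &\le C\tau^{-1}\|\varphi\|^2_{L_2(\Ga)} .
\end{aligned}
\end{equation}
The first bound is dual to the trace inequality
$\|v\|^2_{L_2(\Ga)}\le C\|v\|_2\|v\|_{W_2^1}$ on the span of the
eigenfunctions involved. The second follows from the first by dyadic
summation. For $v\in L_2(\Om)$ extended by zero we also have
\begin{equation}\label{eq:AH}
\begin{aligned}
   \int_{|\xi|\le\tau}|\wh{\varphi\,dS}(\xi)|^2\,d\xi
       &\le C\tau\|\varphi\|^2_{L_2(\Ga)},\\
   \int_\bS|\wh v(\tau\omega)|^2\,d\omega&\le C\tau^{1-d}\|v\|_2^2 .
\end{aligned}
\end{equation}
Here the first bound is \cite[Theorem~7.1.26]{Ho}. The second follows by
duality and scaling from the first one for the surface~$\bS$.

\begin{proposition}[{\cite{GS,Ou}}]\label{pr:heat}
The heat kernel of $H(g,q,h)$ is positive and does not increase when $q$ or
$h$ increases. For fixed $g$ and constant $q$ and $h$,
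\begin{equation}\label{eq:aronson}
   ct^{-d/2}e^{-C|x-y|^2/t}\le k_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}
\end{equation}
for all $x,y\in\ov\Om$ and $0<t\le1$.
\end{proposition}

The bounds~\eqref{eq:aronson} are usually stated for uniformly elliptic
Neumann problems. The substitution $u=e^\psi v$, with a smooth function
$e^\psi$ satisfying the Robin condition, reduces our case to a weighted
Neumann problem with a bounded potential.

\begin{proposition}[{\cite{KT}}]\label{pr:entropy}
A bounded subset of $C^m(\ov\Om)$, $m\ge1$, can be divided for each
$\eps\in(0,1)$ into at most $\exp(C\eps^{-d/m})$ sets of uniform diameter at
most~$\eps$.
\end{proposition}

\begin{lemma}\label{lem:rect}
If the entries of an $n\times n$ table are coloured with $l$ colours and
$n>l^3$, then some two rows and two columns meet in four entries of the same
colour.
\end{lemma}

\begin{proof}
In each column two of the first $l+1$ entries have the same colour. There are
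$l\binom{l+1}2\le l^3$ choices of the two rows and the colour, so the same
choice occurs in two columns.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V.~Barcilon, \emph{A two-dimensional inverse eigenvalue
problem}, Inverse Problems \textbf{6} (1990), 11--20.

\bibitem{BK} M.~I.~Belishev and Ya.~V.~Kurylev, \emph{To the reconstruction
of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial
Differential Equations \textbf{17} (1992), 767--804.

\bibitem{Bo} G.~Borg, \emph{Eine Umkehrung der Sturm-Liouvilleschen
Eigenwertaufgabe}, Acta Math. \textbf{78} (1946), 1--96.

\bibitem{BL} N.~Burq and G.~Lebeau, \emph{Injections de Sobolev probabilistes
et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013),
917--962.

\bibitem{CMS} M.~Choulli, A.~Metidji, and \'E.~Soccorsi,
\emph{Multidimensional Borg--Levinson uniqueness and stability results for
the Robin Laplacian with unbounded potential}, arXiv:2210.15921.

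\bibitem{Cr} C.~B.~Croke, \emph{Rigidity and the distance between boundary
points}, J. Differential Geom. \textbf{33} (1991), 445--464.

\bibitem{DH} K.~Datchev and H.~Hezari, \emph{Inverse problems in spectral
geometry}, in: Inside Out~II, MSRI Publ. \textbf{60}, 2012.

\bibitem{Da} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge
Univ. Press, 1989.

\bibitem{GS} P.~Gyrya and L.~Saloff-Coste, \emph{Neumann and Dirichlet heat
kernels in inner uniform domains}, Ast\'erisque \textbf{336} (2011).

\bibitem{HLO} T.~Helin, M.~Lassas, and L.~Oksanen, \emph{An inverse problem
for the wave equation with one measurement and the pseudorandom source},
Anal. PDE \textbf{5} (2012), 887--912.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators~I}, Springer, 1983.

\bibitem{HM} R.~O.~Hryniv and Ya.~V.~Mykytyuk, \emph{Inverse spectral
problems for Sturm--Liouville operators with singular potentials, II.
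Reconstruction by two spectra}, in: Functional Analysis and its Applications,
North-Holland Math. Stud. \textbf{197}, 2004, 97--114.

\bibitem{Is} H.~Isozaki, \emph{Some remarks on the multi-dimensional
Borg--Levinson theorem}, J. Math. Kyoto Univ. \textbf{31} (1991), 743--753.

\bibitem{KT} A.~N.~Kolmogorov and V.~M.~Tikhomirov, \emph{$\eps$-entropy and
$\eps$-capacity of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14}
(1959), no.~2, 3--86.

\bibitem{KLW} Ya.~Kurylev, M.~Lassas, and R.~Weder, \emph{Multidimensional
Borg--Levinson theorem}, Inverse Problems \textbf{21} (2005), 1685--1696.

\bibitem{LG} B.~M.~Levitan and M.~G.~Gasymov, \emph{Determination of a
differential equation by two of its spectra}, Russian Math. Surveys
\textbf{19} (1964), no.~2, 1--63.

\bibitem{Man} N.~Mandache, \emph{Exponential instability in an inverse
problem for the Schr\"odinger equation}, Inverse Problems \textbf{17} (2001),
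1435--1444.

\bibitem{Ma} V.~A.~Marchenko, \emph{Sturm--Liouville Operators and
Applications}, Birkh\"auser, 1986.

\bibitem{MM} A.~Metidji and Y.~Mokhtari, \emph{Simultaneous determination of
an unbounded potential and a Robin coefficient from incomplete boundary
spectral data}, arXiv:2612.01087.

\bibitem{Mu} R.~G.~Mukhometov, \emph{A problem of reconstructing a Riemannian
metric}, Siberian Math. J. \textbf{22} (1981), 420--433.

\bibitem{NSU} A.~Nachman, J.~Sylvester, and G.~Uhlmann, \emph{An
$n$-dimensional Borg--Levinson theorem}, Comm. Math. Phys. \textbf{115}
(1988), 595--605.

\bibitem{No} R.~G.~Novikov, \emph{Multidimensional inverse spectral problem
for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl.
\textbf{22} (1988), 263--272.

\bibitem{Ou} E.~M.~Ouhabaz, \emph{Analysis of Heat Equations on Domains},
Princeton Univ. Press, 2005.

\bibitem{PS} L.~P\"aiv\"arinta and V.~Serov, \emph{An $n$-dimensional
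Borg--Levinson theorem for singular potentials}, Adv. in Appl. Math.
\textbf{29} (2002), 509--520.

\bibitem{PU} L.~Pestov and G.~Uhlmann, \emph{Two dimensional compact simple
Riemannian manifolds are boundary distance rigid}, Ann. of Math.
\textbf{161} (2005), 1093--1110.

\bibitem{Po} V.~Pohjola, \emph{Multidimensional Borg--Levinson theorems for
unbounded potentials}, Asymptot. Anal. \textbf{110} (2018), 203--226.

\bibitem{Sh} V.~A.~Sharafutdinov, \emph{Integral Geometry of Tensor Fields},
VSP, 1994.

\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.,
Amer. Math. Soc., 2005.

\bibitem{SS} H.~F.~Smith and C.~D.~Sogge, \emph{On the $L^p$ norm of spectral
clusters for compact manifolds with boundary}, Acta Math. \textbf{198}
(2007), 107--153.

\end{thebibliography}

\end{document}
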